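\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\newcommand{\cP}{\mathcal{P}}
\newcommand{\GP}{\mathcal{G}_{\mathcal{P}}}
\newcommand{\Gn}{\mathbf{G}^{(n)}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\Sam}{\mathrm{Sample}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cond}[1]{\textup{(C$_{#1}$)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title[Random graphs with an arbitrary set of prime graphs]{Scaling limits of random graphs with an arbitrary prescribed modular decomposition}
\author{Claude}
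\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a uniform labeled graph whose modular decomposition uses only prime graphs from a fixed set. Lenoir proved that it converges to a Brownian cographon under an analytic condition on this set. We remove the condition and describe the subsequential graphon limits for every set of prime graphs. Suppose that the large prime graphs have a limit, outside an explicit degenerate family. Then the random graph converges if and only if the class is in a Brownian, a stable or a condensed regime. We also estimate the expected number of copies of every induced subgraph under a moment condition of optimal order.

The proofs combine an exact enumeration, a line-breaking construction and a differential inequality for the counting series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Every graph is built from single vertices by joins, disjoint unions and substitutions into prime graphs, and the modular decomposition records this construction in a canonical tree. Given a set $\cP$ of labeled prime graphs that is stable under relabeling, let $\GP$ be the class of graphs whose tree has all its prime nodes in $\cP$. Let $\Gn$ be uniform among the graphs of $\GP$ on $[n]=\{1,\dots,n\}$.

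When $\cP=\varnothing$, the graph $\Gn$ is a uniform cograph, and it converges in the sense of graphons to the Brownian cographon \cite{cographs,stufler}. The authors of \cite{cographs} expected this limit, or its deformation $\bW^p$, to be universal for substitution-closed classes that are small, that is, have at most $C^nn!$ graphs of size $n$. Lenoir \cite{lenoir} proved convergence to $\bW^p$ under an analytic assumption, his Condition (C). Under the same assumption he estimated the expected number of copies of each induced subgraph. He mentions, without proof, that other limits can occur when (C) fails.

For permutations, three regimes were found in \cite{permutons}: a Brownian one, a stable one and a degenerate one. Beyond the analogue of (C), the results of \cite{permutons} need assumptions on the singularities of the generating series. The Brownian regime was extended to a finite variance condition in \cite{decorated}. A phase diagram for graphs and permutations built by a single substitution step was obtained in \cite{PD}, under regular variation assumptions. All these results give sufficient conditions for convergence. Our aim is to treat every set $\cP$, and to find conditions that are also necessary.

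\subsection{Main results}

Let $\cP_k$ be the set of graphs of size $k$ in $\cP$, and put
\[
b_k=\frac{|\cP_k|}{k!},\qquad P(x)=\sum_k b_kx^k,\qquad \Phi(x)=P(x)+2x-2\log(1+x).
\]
Let $R_0\in[0,\infty]$ be the radius of convergence of $P$. We call $\cP$ \emph{critical} if $\Phi'(K)=1$ for some $K\in(0,R_0]$, and we then set $\rho=K-\Phi(K)$. Condition (C) says that $\cP$ is critical with $K<R_0$. It implies the following finite variance condition.

\medskip\noindent\textbf{Condition (F).} $\cP$ is critical and $P''(K)<\infty$.\medskip

For a graph $Q$ on $[d]$, let $\Occ_Q(G)$ count the $d$-tuples of distinct vertices of $G$ that induce $Q$. For $d\ge2$ put
\[
\Occ_{Q,\cP}(x)=\sum_{D\in\cP}\Occ_Q(D)\frac{x^{|D|-d}}{|D|!},\qquad
\Phi_Q(x)=\Occ_{Q,\cP}(x)+\frac{(-1)^d(d-1)!}{(1+x)^d}\mathbf 1_{Q\text{ complete or empty}}.
\]
Thus $\sum_{|Q|=d}\Phi_Q=\Phi^{(d)}$. Set $p(x)=\Phi_{\oplus_2}(x)/\Phi''(x)$, where $\oplus_2$ is a single edge.

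The \emph{profile} $\Theta_n$ of $\Gn$ records the relative sizes of its prime nodes, their graphons and their average edge density. Profiles form a compact space. To a profile $\Theta$ we attach a random graphon $\bW(\Theta)$ by decorating an inhomogeneous continuum random tree (Section~\ref{sec:graphons}). Our first result makes no assumption on $\cP$.

\begin{thm}\label{A}
Let $\cP$ be any set of prime graphs stable under relabeling.
\begin{enumerate}
\item[(a)] If \textup{(F)} holds, then $\Gn$ converges in distribution to $\bW^{p(K)}$.
\item[(b)] If \textup{(F)} fails, then $\Gn$ converges in distribution to $\bW(\Theta)$ along every subsequence on which $\Theta_n$ converges in distribution to $\Theta$.
\end{enumerate}
\end{thm}

By compactness, this describes all limit points of $\Gn$. We next ask when the whole sequence converges. Let $s_n^{(h)}$ be the probability that the vertices $1,\dots,h$ of $\Gn$ descend from $h$ distinct children of one prime node. This number depends only on the series $P$; see \eqref{star}.

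\medskip\noindent\textbf{Condition \Cond{\alpha}, $1<\alpha\le2$.} $\cP$ is critical and $\eps\mapsto\Phi''(K-\eps)$ is regularly varying at $0$ with index $\alpha-2$.

\smallskip\noindent\textbf{Condition \Cond{1} (condensation).} $s_n^{(3)}\to1$.

\begin{thm}\label{B}
Let $\cP$ be arbitrary and let $h\in\{3,4\}$. Then $s_n^{(h)}$ converges if and only if \Cond{\alpha} holds for some $\alpha\in[1,2]$, and in that case $s_n^{(3)}\to\frac{2-\alpha}{2\alpha-1}$. If $\cP$ is not critical, then $\limsup s_n^{(3)}=1$.
\end{thm}

We say that \emph{the primes converge to $\bV$} if a uniform graph of $\cP_k$ converges in distribution to the random graphon $\bV$, as $k\to\infty$ through the sizes with $\cP_k\neq\varnothing$. The graphon $\bW^{\alpha,\bV}$ below is obtained by decorating the $\alpha$-stable tree with independent copies of $\bV$. It is a Brownian cographon for $\alpha=2$, and it is $\bV$ for $\alpha=1$.

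\begin{thm}\label{C}
Assume that \textup{(F)} fails and that the primes converge to $\bV$.
\begin{enumerate}
\item[(a)] If \Cond{\alpha} holds, then $\Gn$ converges in distribution to $\bW^{\alpha,\bV}$.
\item[(b)] Suppose that the graph spanned by four random points of $\bV$ is not distributed as in any $\bW^p$, $p\in[0,1]$. Then $\Gn$ converges in distribution if and only if \Cond{\alpha} holds for some $\alpha\in[1,2]$. It converges to a Brownian cographon if and only if \Cond{2} holds.
\end{enumerate}
\end{thm}

The assumption in (b) holds, for instance, when $\bV$ has a positive expected density of induced four-vertex paths.

Finally we extend the subgraph estimate of \cite{lenoir}. Let $\beta(H)=\frac12\sum_Q(|Q|-2)$, where $Q$ runs over the prime nodes of $H$. Expanded trees are recalled in Section~\ref{sec:md}.

\begin{thm}\label{D}
Let $H$ be a graph on $[h]$ and let $\beta=\beta(H)$. If $\cP$ is critical and $P^{(2+2\beta)}(K)<\infty$, then $\EE[\Occ_H(\Gn)]=(K_H+o(1))\,n^{h-\beta}$, where
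\[
K_H=\frac{\sqrt\pi\,\rho^{\beta}}{\Gamma(h-\beta-\frac12)\,(2\Phi''(K))^{h-1-\beta}}\sum_{\tau}\prod_{v\in\tau}\Phi_{Q_v}(K)
\]
and $\tau$ runs over the expanded trees of $H$. For no $H$ with $\beta>0$ can the order $2+2\beta$ of the derivative be lowered.
\end{thm}

Compared with the expression printed in \cite[Theorem 6.2]{lenoir}, our $K_H$ has an additional factor $(1+K)^{|Q|}\rho^{1-|Q|/2}$ for each prime node $Q$ of $H$. The two agree for cographs.

\subsection{Discussion on the conditions}

We have (C) $\Rightarrow$ (F) $\Rightarrow$ \Cond{2}. Regularly varying counting sequences are classified completely.

\begin{cor}\label{E}
Suppose that $0<R_0<\infty$ and that $b_kR_0^k$ is regularly varying with index $-1-a$. If $\Phi'(R_0)>1$, then \textup{(C)} holds. If $\Phi'(R_0)=1$, then $a\geq 1$ and \Cond{\min(a,2)} holds. If $\Phi'(R_0)<1$, then \Cond{1} holds.
\end{cor}

Proposition~\ref{cond} gives a criterion for \Cond{1} that also applies when $R_0=0$. Section~\ref{sec:ex} shows that every $\alpha$ occurs, and that $\Gn$ can fail to converge although the primes converge. It also gives a small \emph{hereditary} substitution-closed class whose limit is not a Brownian cographon.

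Two points remain open. First, some assumption on $\bV$ is needed in Theorem~\ref{C}(b), since its conclusion can fail for $\bV=0$ (Example~\ref{ex1}). We do not decide necessity when the four-point law of $\bV$ is that of $\bW^p$ with $0<p<1$. Second, in terms of the growth of $b_k$, we only give sufficient conditions for \Cond{1}.

\subsection{Proof strategy}

For critical classes we use a signed version of the enumeration in \cite[Section 5]{lenoir}, and we replace singularity analysis by a local limit theorem. For general classes we adapt the packed trees of \cite{decorated} and encode them by the bijection of Foata and Fuchs \cite{FF,ADMM}. Its analysis by exponential clocks follows Blanc-Renaudie \cite{BR}, who found the limits of trees with given degrees. Necessity rests on two further arguments. A differential inequality shows that condensation can only be avoided by critical classes, and an asymptotically autonomous differential equation then forces regular variation.

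\subsection{Outline of the paper}

\begin{itemize}
\item Sections~\ref{sec:md} and~\ref{sec:graphons} contain background and define the limit objects.
\item Section~\ref{sec:enum} gives the exact enumeration and treats the regular critical classes.
\item Section~\ref{sec:general} treats the classes that fail (F).
\item Section~\ref{sec:main} proves necessity and completes the proofs of the main results.
\item Section~\ref{sec:ex} contains the examples.
\end{itemize}

\section{Background on modular decomposition}\label{sec:md}

A set of vertices is a \emph{module} if every other vertex is adjacent to all of it or to none of it. A graph with at least three vertices is \emph{prime} if its only modules are the empty set, the singletons and the whole vertex set. It then has at least four vertices. We write $D[G_1,\dots,G_r]$ for the graph obtained by substituting $G_i$ for the $i$-th vertex of $D$.

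By Gallai's theorem \cite{gallai}, a graph with at least two vertices has exactly one of the following forms, with $r\ge 2$, and has it in a unique way:
\begin{itemize}
\item a join ($\oplus$) of $r$ graphs with connected complements;
\item a union ($\ominus$) of $r$ connected graphs;
\item $D[G_1,\dots,G_r]$ with $D$ prime.
\end{itemize}
Iterating gives the modular decomposition tree. Its nodes $\oplus$ and $\ominus$ are called \emph{linear}.

A \emph{substitution tree} on $[h]$ is a rooted non-plane tree $\tau$ with leaves $1,\dots,h$, in which each internal node $v$ has $d(v)\ge2$ children and carries a graph $Q_v$ on these children. It defines a graph on $[h]$: two leaves are adjacent if they descend from adjacent children of their first common ancestor. Products and sums over $v\in\tau$ run over the internal nodes. Let $e(\tau)$ be the number of edges. The tree is \emph{expanded} if every $Q_v$ is prime or has two vertices. By \cite[Section 2.4]{lenoir}, every substitution tree of $H$ satisfies
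\begin{equation}\label{expanded}
\sum_{v\in\tau}(d(v)-2)=2h-2-e(\tau)\ge2\beta(H),
\end{equation}
with equality exactly for the expanded trees.

\section{Background on graphons and limit objects}\label{sec:graphons}

Let $W_G$ be the graphon of a graph $G$, and let $\Sam_h(\bW)$ be the graph on $[h]$ spanned by $h$ random points of a random graphon $\bW$. We use the following criterion of Diaconis and Janson \cite{DJ}. Randomly labeled graphs of size tending to infinity converge in distribution, as graphons, if and only if their restrictions to $[h]$ converge in distribution for every $h$. The limit laws are then those of $\Sam_h(\bW)$, and they determine the law of the limit $\bW$. We therefore specify graphons by their samples. In our theorems these samples arise as limits, so the corresponding graphons exist.

For $1<\alpha\le2$ put
\[
\omega_d=(\alpha-1)\prod_{i=2}^{d-1}(i-\alpha),\qquad \Omega_h=\prod_{i=1}^{h-1}(i\alpha-1).
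\]
The weights $\prod_v\omega_{d(v)}$ of the undecorated trees on $[h]$ add up to $\Omega_h$. Indeed, inserting the leaf $h+1$ on an edge or above the root multiplies the weight by $\alpha-1$, attaching it to $v$ multiplies the weight by $d(v)-\alpha$, and these factors add up to $h\alpha-1$. The normalized weights are the marginals of the stable tree \cite{DLG,marchal}.

\begin{dfn}
To get $\Sam_h(\bW^{\alpha,\bV})$, draw a tree with probability $\prod_v\omega_{d(v)}/\Omega_h$, decorate its nodes with independent copies of $\Sam_{d(v)}(\bV)$, and take the associated graph. We also set $\bW^{1,\bV}=\bV$.
\end{dfn}

This is the graph analogue of the stable permuton of \cite{permutons}. For $\alpha=2$ the tree is uniform binary and each node carries an edge with probability $p=\EE\int\bV$. This defines the Brownian cographon $\bW^p$.

\begin{dfn}
A \emph{profile} $\Theta$ consists of numbers $\theta_1\ge\theta_2\ge\dots\ge0$, graphons $V_1,V_2,\dots$ and a number $q$ such that $\sum\theta_i^2\int V_i\le q$ and $\sum\theta_i^2(1-\int V_i)\le1-q$. We put
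\[
\theta_0^2=1-\sum_{i\geq 1}\theta_i^2,\qquad q_0=q-\sum_{i\geq 1}\theta_i^2\textstyle\int V_i\in[0,\theta_0^2].
\]
Let $Q_1,Q_2,\dots$ be the prime nodes of $\Gn$ by nonincreasing size, with ties broken at random, and let $\varsigma^2=\sum|Q_i|^2$. The profile $\Theta_n$ is given by
\[
\theta_i^{(n)}=|Q_i|/\varsigma,\qquad V_i^{(n)}=W_{Q_i},\qquad q^{(n)}=\sum_i2|E(Q_i)|/\varsigma^2 .
\]
Undefined entries are set to $0$.
\end{dfn}

By Fatou's lemma, the set of profiles is compact for the product topology.

The next construction decorates the line-breaking construction of the inhomogeneous continuum random tree \cite{AP,CP}. Given $\Theta$, take independent \emph{sources} of two kinds. Each source has a set of \emph{rings} in $(0,\infty)$ and a graph on these rings.
\begin{itemize}
\item For each $i\geq1$ with $\theta_i>0$, one source rings at the points of a Poisson process of rate $\theta_i$. Its rings carry an infinite sample of $V_i$.
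\item Each point $(s,s')$ of a Poisson process of intensity $\theta_0^2$ on $\{0<s<s'\}$ is a source that rings at $s$ and $s'$. Its two rings are adjacent with probability $q_0/\theta_0^2$.
\end{itemize}
A ring that is not the first of its source is a \emph{cut}. There are infinitely many cuts, and on average at most $t^2/2$ of them before time $t$. Call them $\eta_1<\eta_2<\cdots$. Starting from $[0,\eta_1]$, rooted at $0$, glue each interval $(\eta_j,\eta_{j+1}]$ at the first ring of the source of $\eta_j$. The tip $\eta_j$ is the leaf $j$.

Every branch point of this tree is the first ring of a source, and the branches above it correspond to the rings of that source. The first ring corresponds to the continuation of its own interval. Thus the leaves $1,\dots,h$ span a substitution tree, and we define $\Sam_h(\bW(\Theta))$ to be its graph. If $\Theta$ is random, it is drawn first.

\section{Graphs in $\GP$: enumerative results}\label{sec:enum}

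\subsection{Exact enumeration}

Let $T$ be the exponential generating series of $\GP$. For a graph $H$ on $[h]$, let $T_H$ be the series of the graphs of $\GP$ with $h$ ordered marked vertices that induce $H$. The marked vertices are not counted in the size. Then $\sum_HT_H=T^{(h)}$ and
\begin{equation}\label{proba}
\PP(\Gn|_{[h]}=H)=\frac{[z^{n-h}]T_H}{[z^{n-h}]T^{(h)}},\qquad \EE[\Occ_H(\Gn)]=\frac{[z^{n-h}]T_H}{[z^n]T}.
\end{equation}

\begin{prop}\label{exact}
We have $T=z+\Phi(T)$ and
\[
T_H=\sum_\tau (T')^{e(\tau)+1}\prod_{v\in\tau}\Phi_{Q_v}(T),
\]
where $\tau$ runs over the substitution trees of $H$. Moreover $(T')^{e(\tau)+1}\prod_v\Occ_{Q_v,\cP}(T)$ counts the marked graphs in which the marked vertices span $\tau$ and all their first common ancestors are prime nodes.
\end{prop}

\begin{proof}
Give weight $1$ to the graphs of $\cP$, and weight $(-1)^r(r-1)!$ to the complete and the empty graph of size $r\ge2$. The series of these weighted graphs is $\Phi$. Those with $d\geq 2$ marked vertices that induce $Q$ have series $\Phi_Q$.

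Let $G\in\GP$ have at least two vertices. Consider all ways of writing $G=D[G_1,\dots,G_r]$, with $D$ a weighted graph and $\{G_1,\dots,G_r\}\subset\GP$ unordered. We claim that their total weight is $1$. If the root of $G$ is prime, there is only one way. If it is linear with $d$ children, the ways correspond to the partitions of the children into $r\ge2$ blocks. The claim then follows from the identity $\sum_{r\ge1}S(d,r)(-1)^{r}(r-1)!=0$ for Stirling numbers, valid for $d\geq 2$.

Hence $T=z+\Phi(T)$, and $T'=1/(1-\Phi'(T))$. For $h\ge2$, sorting according to the partition induced on the marked vertices gives
\[
T_H=\Phi'(T)T_H+\sum_{H=Q[H_1,\dots,H_d],\ d\ge2}\Phi_Q(T)\prod_{i}T_{H_i}.
\]
The formula for $T_H$ follows by induction.

For the last claim, cut the modular decomposition tree around the first common ancestors. A prime node puts no constraint on its parent or its children. So the piece above the root of $\tau$ and the piece along each edge of $\tau$ are arbitrary graphs of $\GP$ with one marked vertex, counted by $T'$. The node $v$ together with its unmarked subtrees is counted by $\Occ_{Q_v,\cP}(T)$.
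\end{proof}

In particular
\begin{equation}\label{star}
s_n^{(h)}=\frac{[z^{n-h}]\,P^{(h)}(T)(T')^{h+1}}{[z^{n-h}]\,T^{(h)}}.
\end{equation}

As in \cite{lenoir}, let $\Lambda(w)=P(e^w-1)+e^w-1-w=\sum_{k\ge2}\lambda_kw^k$. Here $\lambda_k\ge0$ and $\lambda_2=1/2$. The series $U=\log(1+T)$ satisfies $U=z+\Lambda(U)$, so it has nonnegative coefficients. For $x=e^w-1$ we have
\begin{equation}\label{change}
w-\Lambda(w)=x-\Phi(x),\qquad 1-\Lambda'(w)=(1+x)(1-\Phi'(x)).
\end{equation}
For $z\geq0$, the value $U(z)\in[0,\infty]$ is the least solution of $w=z+\Lambda(w)$. If $\cP$ is critical, it follows that $T$ has radius of convergence $\rho$ and that $T(\rho)=K$. We then write $\kappa=\log(1+K)$.

\subsection{A transfer lemma}

In the rest of this section $\cP$ is critical. Let $F(w)=1/(1-\Lambda(w)/w)$, so that $U=zF(U)$. Let $S_n$ be a sum of $n$ independent variables with generating function $s\mapsto F(\kappa s)/F(\kappa)$. These variables take each of the values $0$ and $1$ with positive probability. With $x(u)=\exp(\kappa e^{-u})-1$, we get from \eqref{change}, as $u\downarrow0$,
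\begin{equation}\label{psi}
\psi(u):=\log\EE e^{-u(S_1-1)}=\log\frac{\rho}{x(u)-\Phi(x(u))}\sim\frac1\rho\int_{x(u)}^K(1-\Phi').
\end{equation}
Define $a_n$ by $n\psi(1/a_n)=1$, and put $\eps_n=K-x(1/a_n)$.

Call a function $f$ \emph{positive} if $f(e^w-1)$ is a power series with nonnegative coefficients that converges for $0\le w<\kappa$. Define $f_j\ge0$ by $\sum_jf_je^{-uj}=\frac{1+x(u)}{1+K}f(x(u))$. Lagrange inversion gives $[z^{n-1}]\varphi(U)U'=[w^{n-1}]\varphi(w)F(w)^n$. Taking $\varphi(w)=e^wf(e^w-1)$, we obtain
\begin{equation}\label{lagrange}
\mathcal L_n(f):=\frac{a_n\rho^n}{\kappa(1+K)}[z^{n-1}]f(T)T'=a_n\sum_{j\geq 0}f_j\,\PP(S_n=n-1-j).
\end{equation}
By \eqref{change}, the functions $\Occ_{Q,\cP}/(1-\Phi')^{d}$ and $((1+x)(1-\Phi'))^{-d}$ are positive. So the function
\[
f_\tau=\prod_{v\in\tau}\frac{\Phi_{Q_v}}{(1-\Phi')^{d(v)}}
\]
expands into a finite signed sum of positive functions. By Proposition~\ref{exact}, $T_H=\sum_\tau f_\tau(T)T'$.

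Assume now \Cond{\alpha} with $\alpha>1$, and write $\phi(\eps)=\Phi''(K-\eps)$. Karamata's theorem \cite{BGT} gives
\begin{equation}\label{scale}
1-\Phi'(K-\eps)\sim\frac{\eps\phi(\eps)}{\alpha-1},\qquad n\eps_n^2\phi(\eps_n)\to\alpha(\alpha-1)\rho .
\end{equation}

\begin{lem}\label{transfer}
Assume \Cond{\alpha} with $1<\alpha\leq 2$, and let $f$ be positive.
\begin{enumerate}
\item[(a)] We have $\mathcal L_n(f)=O(f(K-\eps_n))$.
\item[(b)] Let $b,\gamma\ge0$. Suppose that, along a subsequence, $f(K-y\eps_n)/c_n\to by^{-\gamma}$ for every $y>0$. Then $\mathcal L_n(f)/c_n\to bI_\gamma$ along it, where $I_\gamma\in(0,\infty)$ depends only on $\alpha$ and $\gamma$. For $\alpha=2$ we have $I_\gamma=1/(2\Gamma(\frac{\gamma+1}2))$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{psi}, $\psi$ is regularly varying with index $\alpha$. Hence $\EE e^{-y(S_n-n)/a_n}\to e^{y^\alpha}$ for $y>0$, and $(S_n-n)/a_n$ converges to a stable law with a continuous positive density $g$. Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} gives
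\[
\sup_{j}\bigl|a_n\PP(S_n=n-1-j)-g(-j/a_n)\bigr|\to0 .
\]

Split $S_n$ into two halves. If $S_n=n-1-j$, one half is at least $j/2$ below its number of terms. By Chernoff's bound with parameter $2/a_n$, this has probability $O(e^{-j/a_n})$. The other half then takes the required value with probability $O(1/a_n)$. Thus $a_n\PP(S_n=n-1-j)\le Ce^{-j/a_n}$ for all $j\ge0$, which proves (a).

In (b), $f$ is monotone and $K-x(y/a_n)\sim y\eps_n$. So the measures $c_n^{-1}\sum_j f_j\delta_{j/a_n}$ have Laplace transforms converging to $by^{-\gamma}$. By the continuity theorem \cite[XIII.1]{feller}, they converge vaguely to $b\,t^{\gamma-1}dt/\Gamma(\gamma)$, or to $b\delta_0$ if $\gamma=0$. The terms $j>Aa_n$ contribute $O(e^{-A/2}c_n)$ to \eqref{lagrange}. This proves (b) with
\[
I_\gamma=\frac1{\Gamma(\gamma)}\int_0^\infty g(-t)\,t^{\gamma-1}dt\quad(\gamma>0),\qquad I_0=g(0).
\]
For $\alpha=2$ we have $g(t)=e^{-t^2/4}/\sqrt{4\pi}$, and the duplication formula gives the stated value.
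\end{proof}

\subsection{Asymptotic enumeration}

\begin{prop}\label{stable}
Assume \Cond{\alpha} with $1<\alpha\le2$.
\begin{enumerate}
\item[(a)] For $h\geq 3$ we have $s_n^{(h)}\to\omega_h/\Omega_h$.
\item[(b)] If $\alpha=2$, the limit points of $\Gn$ are exactly the graphons $\bW^p$, where $p$ is a limit point of $p(x)$ as $x\uparrow K$.
\item[(c)] If $P''(K)=\infty$ and the primes converge to $\bV$, then $\Gn$ converges to $\bW^{\alpha,\bV}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $d\ge3$ we have
\begin{equation}\label{deriv}
P^{(d)}(K-\eps)=\Bigl(\frac{\omega_d}{\alpha-1}+o(1)\Bigr)\eps^{2-d}\phi(\eps).
\end{equation}
For $\alpha<2$ this is the monotone density theorem \cite{BGT}. For $\alpha=2$ it follows by induction from $\eps P^{(d+1)}(K-\eps)\le2\bigl(P^{(d)}(K-\eps/2)-P^{(d)}(K-\eps)\bigr)$.

For $d\ge3$ the second term of $\Phi_Q$ is $O(1)=o(\eps^{2-d}\phi(\eps))$. For $d=2$ it has a plus sign. Put
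\[
c(\eps)=\Bigl(\frac{\alpha-1}{\eps^2\phi(\eps)}\Bigr)^{h-1},
\]
which is regularly varying with index $-\gamma=-\alpha(h-1)$. Recall that $\sum_v(d(v)-1)=h-1$. By \eqref{scale} and \eqref{deriv}, the sum of $f_\tau(K-\eps)$ over the decorations of a given tree is $(\prod_v\omega_{d(v)}+o(1))c(\eps)$. Every term that contains the second term of a $\Phi_Q$ with $|Q|\ge3$ is $o(c(\eps))$, and Lemma~\ref{transfer}(a) allows us to discard it. Lemma~\ref{transfer}(b) then gives
\[
\sum_{\tau}\mathcal L_n(f_\tau)\sim\Omega_hI_\gamma\, c(\eps_n),
\]
where the sum is over all substitution trees on $[h]$. This is the denominator in \eqref{star} and in the first formula of \eqref{proba}, up to the normalization in \eqref{lagrange} and a shift of $n$. Applying the lemma to $P^{(h)}/(1-\Phi')^h$ proves (a).

In case (c), $P^{(d)}(K)=\infty$ for all $d\geq2$. Abel's theorem gives
\[
\Occ_{Q,\cP}(x)/P^{(d)}(x)\to\PP(\Sam_d(\bV)=Q)\qquad(x\uparrow K).
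\]
Hence $f_\tau(K-\eps)/c(\eps)\to\prod_v\omega_{d(v)}\PP(\Sam_{d(v)}(\bV)=Q_v)$, and the lemma proves (c).

In case (b), only binary trees contribute, and each node contributes a factor $p(K-\eps)$ or $1-p(K-\eps)$. The increments of $\Occ_{\oplus_2,\cP}$ are bounded by those of $P''$, and $\phi$ is slowly varying. So $p(K-y\eps)-p(K-\eps)\to0$, locally uniformly in $y>0$. By the lemma, $\Gn\to\bW^p$ along any subsequence on which $p(K-\eps_n)\to p$. Since $\eps_{n+1}/\eps_n\to1$, this proves (b).
\end{proof}

The endpoint $\alpha=1$ needs a different estimate. For Galton--Watson trees, condensation in this regime was proved in \cite{KR}.

\begin{prop}\label{cauchy}
If $\cP$ is critical and $b_kK^k=k^{-2}\ell(k)$ with $\ell$ slowly varying, then \Cond{1} holds.
\end{prop}

\begin{proof}
Let $\ell^*(t)=\sum_{k>t}\ell(k)/k$. By Karamata's theorems, $\ell^*$ is slowly varying, $\ell=o(\ell^*)$, and $1-\Phi'(K-\eps)\sim\ell^*(1/\eps)/K$. So $\psi$ is regularly varying with index $1$. Therefore $J_n=n-1-S_n$ satisfies $\EE e^{yJ_n/a_n}\to e^y$ for all $y>0$. In particular $J_n/a_n\to1$ in probability.

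Put $f^*=P'''/(1-\Phi')^3$ and $f^\circ=(\Phi'')^2/(1-\Phi')^4$. Differentiating $T=z+\Phi(T)$ gives
\[
T'''=\bigl(f^*(T)+3f^\circ(T)-4(1-\Lambda'(U))^{-3}\bigr)T'.
\]
By \eqref{star} and \eqref{lagrange}, it suffices to prove that $\EE[f^\circ_{J_n};J_n\ge0]=o(\EE[f^*_{J_n};J_n\ge0])$.

Let $Y_0$ be Poisson with mean $d\kappa$, and let $Y_1,Y_2,\dots$ be Poisson with mean $\kappa$ and conditioned to be positive, all independent. For $d=2,3$ and large $j$,
\[
\kappa^j[w^j]\,e^{dw}P^{(d)}(e^w-1)\asymp\sum_kk^{d-2}\ell(k)\,\PP(Y_0+\dots+Y_{k-d}=j)\asymp j^{d-2}\ell(j).
\]
Indeed, exponential tail bounds restrict the sum to $k\asymp j$, and the renewal theorem then applies. By Karamata's Tauberian theorem, the first $j$ coefficients of $(1-\Lambda'(\kappa s))^{-r}$ have a sum of order $\ell^*(j)^{-r}$. Taking convolutions, we get for large $j$
\[
f_j^*\ge c\,j\ell(j)\ell^*(j)^{-3},\qquad f_j^\circ\le C\,j\ell(j)^2\ell^*(j)^{-4}.
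\]
By Potter's bounds \cite{BGT} and the exponential moments of $J_n/a_n$, the ratio of the two expectations is $O(\ell(a_n)/\ell^*(a_n))$, which tends to $0$.
\end{proof}

\section{Graphs in $\GP$: the general case}\label{sec:general}

\subsection{Packed trees}

A \emph{frame} on a set with at least two elements is either \emph{linear}, with no further structure, or \emph{prime}. A prime frame consists of a partition of the set into nonempty \emph{parts} and a graph of $\cP$ on the set of parts. The series of frames is $\Lambda$. A \emph{packed tree} is a rooted non-plane tree with leaves $1,\dots,n$ and a frame on the children of each internal node. We identify an internal node with its frame.

A packed tree gives a modular decomposition tree as follows. A prime frame becomes a prime node, and each of its parts of size at least two is gathered under a node $\ominus$. A linear frame becomes $\oplus$ if its parent is a prime frame, and takes the sign opposite to that of its parent if the parent is linear. A linear root may take either sign. This is a bijection between the graphs of $\GP$ of size $n$ and the packed trees whose root, if linear, is signed. Thus the packed tree of $\Gn$ has density at most $2$ with respect to the uniform law $\PP_0$ on packed trees.

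Number uniformly at random the linear frames, the prime frames, the parts of each prime frame, and the children within each linear frame and each part. The resulting \emph{data} $\mathcal D$ consist of:
\begin{itemize}
\item the sizes $l_1,\dots,l_{r'}$ of the linear frames;
\item the graphs $Q_1,\dots,Q_r\in\cP$ of the prime frames;
\item the sizes $m_{i,x}$ of the parts, for $i\leq r$ and $x\in[|Q_i|]$.
\end{itemize}
Put $d_i=\sum_xm_{i,x}$, $M=\sum_i|Q_i|$ and $N=n+r+r'<2n$. The frames offer $N-1$ numbered positions for children, which we call \emph{slots}.

The numbered trees with data $\mathcal D$ are in bijection with the orderings of the slots \cite{FF,ADMM}. Given a tree, list the slots on the path from the root to the leaf $1$, then the new slots on the path to the leaf $2$, and so on. Conversely, given an ordering, the root is the frame of the first slot. Each slot receives the frame of the next slot if that frame has not yet appeared, and the smallest unused leaf otherwise. The last slot receives the leaf $n$. Counting twice the orderings that start in a linear frame, we get
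\begin{equation}\label{data}
\PP(\mathcal D)\ \propto\ \frac{(N-1)!+(N-2)!\sum_jl_j}{r!\,r'!\,\prod_jl_j!\,\prod_i|Q_i|!\,\prod_{i,x}m_{i,x}!}.
\end{equation}
We use three consequences.
\begin{enumerate}
\item[(P1)] Given $r$ and $M$, the sequence $(|Q_i|)$ has law proportional to $\prod_i b_{k_i}$ on the sequences $(k_i)$ with sum $M$.
\item[(P2)] Given the $Q_i$, the family $(m_{i,x})$ is exchangeable.
\item[(P3)] Given their sizes, the $Q_i$ are independent and uniform in the sets $\cP_{|Q_i|}$. They are also conditionally independent of the other data and of the ordering of the slots.
\end{enumerate}
Set
\[
\sigma^2=\sum_id_i^2,\qquad\Sigma=\sum_jl_j^2+\sum_{i,x}m_{i,x}^2,\qquad B_L=\sum_{|Q_i|>L}|Q_i|.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\sum_jl_j^2+\sum_i d_i^2/|Q_i|\le\Sigma.
\end{equation}

\begin{lem}\label{degrees}
Assume that \textup{(F)} fails.
\begin{enumerate}
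\item[(a)] We have $\EE\Sigma\le12n$, and $\sigma^2/n\to\infty$ in probability.
\item[(b)] We have $\sum_i(d_i/\sigma-|Q_i|/\varsigma)^2\to0$ in probability.
\item[(c)] If $\cP$ is not critical, then for every $\delta>0$ there is $c>0$ such that, for all $L$, $\liminf_n\PP(B_L\ge cn)\ge1-\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose two children in the same part, or in the same linear frame of size at least three, and put them under a new binary linear node. This maps trees with such a chosen pair injectively to trees with a chosen binary linear node. Hence $\sum\binom{l_j}2+\sum\binom{m_{i,x}}2$ has mean at most $2n$ under $\PP_0$. It follows that $\EE_0\Sigma\le6n$, and so $\EE\Sigma\le12n$.

Let $N_k$ be the number of frames of size $k$. Under $\PP_0$, the vector $(N_k)$ has law proportional to $(N-1)!\prod_k\lambda_k^{N_k}/N_k!$. Fix $k\geq 3$ and a continuous function $\chi$ of $(N_j/N)_{j\geq2}\in[0,1]^{\mathbb N}$. Replacing $k-1$ frames of size $2$ by one frame of size $k$ preserves $n$ and changes $\chi$ by $o(1)$. Comparing the weights before and after this change gives
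\[
\EE_0\Bigl[\frac{N_k}{N}\chi\Bigr]=\EE_0\Bigl[\lambda_k\Bigl(\frac{2N_2}N\Bigr)^{k-1}\chi\Bigr]+o(1).
\]
So every subsequential limit in law $(\nu_k)$ of $(N_k/N)$ satisfies almost surely $\nu_k=\lambda_kw^{k-1}$ for all $k$, where $w=2\nu_2$. Since $\sum_k kN_k=N-1$, Fatou's lemma gives $\Lambda'(w)=\sum k\nu_k\le1$.

For every $L$ we have $\sum_kk^2N_k\ge\sum_{k\le L}k^2N_k+L\sum_{k>L}kN_k$. After division by $N$, the right side converges in law along the subsequence to
\[
\sum_{k\le L}k^2\nu_k+L\Bigl(1-\sum_{k\le L}k\nu_k\Bigr).
\]
This tends almost surely to infinity with $L$. Indeed, either $\Lambda'(w)<1$, or else $w=\kappa$ and $\Lambda''(\kappa)=\infty$ because (F) fails. Hence $\sum k^2N_k/n\to\infty$ in probability, under $\PP_0$ and therefore under $\PP$. As $\sum k^2N_k\le\sigma^2+\Sigma$, this proves (a).

(b) Let $\bar m=M^{-1}\sum m_{i,x}$. Condition on the $Q_i$ and on the multiset of the $m_{i,x}$. By (P2), $d_i$ is the sum of a sample of size $|Q_i|$ drawn without replacement. Its mean is $\bar m|Q_i|$ and its variance is at most $|Q_i|M^{-1}\sum m_{i',x}^2$. So $\EE\sum_i(d_i-\bar m|Q_i|)^2\le\EE\Sigma$. By (a), the vector $(d_i)$ is at Euclidean distance $o(\sigma)$, in probability, from a positive multiple of $(|Q_i|)$. This proves (b).

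(c) If $\cP$ is not critical, the supremum of the finite values of $\Lambda'$ is less than $1$. By the proof of (a), there is $c_0>0$ such that, for each $L'$, the frames of size greater than $L'$ hold at least $c_0n$ slots with probability tending to $1$. Take $A=12/\delta$, so that $\Sigma\le An$ with probability at least $1-\delta$. Given $L\geq 1$, take $L'\ge2LA/c_0$.

By \eqref{CS}, the frames of size greater than $L'$ that are linear or have $|Q_i|\le L$ hold at most $L\Sigma/L'\le c_0n/2$ slots. Hence $c_0n/2\le\sum_{|Q_i|>L}d_i\le\sqrt{B_L\Sigma}$, which gives $B_L\geq c_0^2n/(4A)$.
\end{proof}

\subsection{Convergence of the spanned tree}

\begin{prop}\label{lines}
Assume that \textup{(F)} fails, and fix $h$. With probability tending to $1$, all first common ancestors of $1,\dots,h$ in $\Gn$ are prime nodes, and their sizes tend to infinity in probability. Along a subsequence on which $\Theta_n\to\Theta$ in distribution, the substitution tree spanned by $1,\dots,h$ converges in distribution to the one that defines $\Sam_h(\bW(\Theta))$.
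\end{prop}

\begin{proof}
Condition on the data, retaining each $Q_i$ only up to relabeling, and index the $Q_i$ by nonincreasing size. By compactness, Lemma~\ref{degrees} and Skorokhod's representation theorem, we may assume that the data are deterministic and that
\[
\Theta_n\to\Theta,\qquad\Sigma=o(\sigma^2),\qquad\sum_i(d_i/\sigma-\theta_i^{(n)})^2\to0 .
\]

The law of the ordering of the slots is a mixture. It is either uniform, or it consists of a prescribed slot of a linear frame followed by a uniform ordering of the other slots. Let the prescribed slot, if there is one, ring at time $0$. Let the other slots ring at independent exponential times of mean $\sigma$, and order the slots by time. Fix a time $t$.

The probability that two slots of one linear frame or of one part ring before $t$ is at most $t^2\Sigma/\sigma^2+t\sqrt\Sigma/\sigma$, which tends to $0$. Outside this event, the rings of the $i$-th prime frame fall in distinct parts. As $Q_i$ is uniformly labeled, we may then mark these rings with the successive vertices of a uniform ordering of $Q_i$, independently of the times and of the other frames. By \eqref{CS}, the probability that some frame with $|Q_i|\le L$ rings twice before $t$ is at most $t^2L\Sigma/\sigma^2$, which also tends to $0$.

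Fix $i$. If $\theta_i=0$, then with probability tending to $1$ the $i$-th frame does not ring before $t$. If $\theta_i>0$, its rings converge to a Poisson process of rate $\theta_i$. In this case $|Q_i|\to\infty$ by \eqref{CS}, so the graph on its rings converges to a sample of $V_i$.

Choose $I_n\to\infty$ so slowly that
\[
\sum_{i\le I_n}\Bigl(|d_i^2/\sigma^2-\theta_i^2|+\bigl|\textstyle\int W_{Q_i}-\int V_i\bigr|\Bigr)\to0 .
\]
For fixed $I$, the probability that some frame with $I<i\le I_n$ rings twice before $t$ is at most $t^2\sum_{i>I}\theta_i^2+o(1)$. This is small when $I$ is large.

Since $\theta_i^{(n)}\le i^{-1/2}$, we have $\max_{i>I_n}d_i/\sigma\to0$. The probability that some frame with $i>I_n$ rings three times before $t$ is at most $t^3\max_{i>I_n}d_i/\sigma$, so it tends to $0$. Such a frame rings exactly twice, at times $s<s'<t$, with density $(1+o(1))d_i(d_i-1)/\sigma^2$, uniformly in $i$, $s$ and $s'$. Its two marks are adjacent with probability $\int W_{Q_i}+O(1/|Q_i|)$. By \eqref{CS} and the choice of $I_n$, these densities add up to $\theta_0^2+o(1)$, and those with adjacent marks add up to $q_0+o(1)$. The frames are independent and each contributes with vanishing probability. So these marked pairs converge to the Poisson process of sources of the second kind.

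We have shown that the frames that ring at least twice before $t$, with their times and graphs, converge in distribution to the sources that ring at least twice before $t$. Suppose that there are at least $h-1$ cuts before $t$. By the bijection with orderings, the substitution tree spanned by $1,\dots,h$ is then obtained from this configuration by the rule of Section~\ref{sec:graphons}. This rule depends only on the graphs and on the relative order of the times, which are almost surely distinct in the limit. Letting $t\to\infty$ completes the proof.
\end{proof}

\subsection{Condensation}

In the limit tree, the leaves $1,2,3$ meet at a single node if and only if the first two cuts have the same source. This has probability $1$ if and only if $\theta_1=1$. So, when (F) fails, Proposition~\ref{lines} shows that
\begin{equation}\label{equiv}
\text{\Cond{1} holds}\iff\theta_1^{(n)}\to1\text{ in probability}.
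\end{equation}
The next criterion is a one-big-jump condition, of the kind used for simply generated trees \cite{janson}.

\begin{prop}\label{cond}
Suppose that $\cP$ is not critical. Suppose also that there is $j_0$ with $b_{j_0}>0$ such that, for every $\eps>0$, some $L\geq j_0$ satisfies
\begin{equation}\label{S}
\sum_{j,j'>L,\ j+j'=k+j_0}jj'\,b_jb_{j'}\le\eps\,kb_k\qquad\text{for all }k.
\end{equation}
Then \Cond{1} holds.
\end{prop}

\begin{proof}
Condition on $r$ and $M$, and use (P1). If the first two sizes $j,j'$ exceed $L$, replace them by $j+j'-j_0$ and $j_0$. This preserves $r$ and $M$, so \eqref{S} gives
\[
\EE\bigl[|Q_1||Q_2|\mathbf 1_{|Q_1|,|Q_2|>L}\bigm|r,M\bigr]\le\frac{\eps}{b_{j_0}}\,\EE\bigl[|Q_1|\bigm|r,M\bigr]=\frac{\eps M}{b_{j_0}r}.
\]
Let $\Delta=\max_i|Q_i|$. Summing over ordered pairs of frames gives $\EE[B_L(B_L-\Delta)]\le2\eps n^2/b_{j_0}$.

Fix $\delta>0$ and take $c$ from Lemma~\ref{degrees}(c). Choose $\eps$ small enough in terms of $c$ and $\delta$. Then, for large $n$, with probability at least $1-3\delta$ we have $B_L\ge cn$ and $B_L-\Delta\le\delta B_L$. On this event $\varsigma^2-\Delta^2\le2Ln+\delta^2B_L^2$, while $\Delta\geq(1-\delta)B_L$. Hence $\Delta/\varsigma\to1$ in probability, and \eqref{equiv} applies.
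\end{proof}

Condition \eqref{S} holds, for example, if $b_k\asymp c^k\,k!^{a}$ with $a,c>0$. Indeed, its left side is then $O\bigl(b_k\,k^{3+aj_0}\binom{k+j_0}{L}^{-a}\bigr)$, and it vanishes unless $k+j_0>2L$. For such classes $R_0=0$.

\section{Main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{A}]
Part (a) is Proposition~\ref{stable}(b), since $p(x)\to p(K)$ under (F). Part (b) follows from Proposition~\ref{lines}.
\end{proof}

The next lemma is the first step towards necessity. We write $\preceq$ for coefficientwise comparison of series.

\begin{lem}\label{majorant}
If $\limsup s_n^{(3)}<1$, then $\cP$ is critical.
\end{lem}

\begin{proof}
If three vertices do not descend from three distinct children of a prime node, then some module contains exactly two of them. Both this module and the graph obtained by contracting it belong to $\GP$. Each of them has two marked vertices, and together they determine the graph. Hence
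\[
(1-s_n^{(3)})[z^{n-3}]T'''\le3[z^{n-3}](T'')^2.
\]
All coefficients of $Y=T''$ are positive, so the assumption gives $Y'\preceq CY^2$ for some constant $C$. By induction, $Y^{(j)}\preceq j!\,C^jY^{j+1}$ for all $j$.

Evaluating at $0$ shows that $T$ has a positive radius of convergence $R$. For $0<z<R$, the identities $U=z+\Lambda(U)$ and $U'=1+\Lambda'(U)U'$ hold between finite nonnegative sums. Thus $R_0>0$ and $\Lambda'(U(z))<1$. Since $\Lambda'(w)\ge e^w-1$, we get $z\le T(z)<1$, and $R<\infty$.

The bounds on the derivatives also show that $Y(z+u)<\infty$ for $0\le u<1/(CY(z))$. Hence $Y(z)\ge1/(C(R-z))$, and $T'(z)\to\infty$ as $z\uparrow R$. Since $T'=1/(1-\Phi'(T))$, the number $K=T(R^-)\le R_0$ satisfies $\Phi'(K)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The last assertion is Lemma~\ref{majorant}. A union bound over triples gives
\begin{equation}\label{34}
1-s_n^{(3)}\le1-s_n^{(4)}\le4(1-s_n^{(3)}).
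\end{equation}
So sufficiency follows from Proposition~\ref{stable}(a) when $\alpha>1$, and from \eqref{34} when $\alpha=1$.

Conversely, suppose that $s_n^{(h)}\to s$. If $s=1$, then \Cond{1} holds. If $s<1$, then $\cP$ is critical by \eqref{34} and Lemma~\ref{majorant}. If $P''(K)<\infty$, then \Cond{2} holds. Assume therefore that $P''(K)=\infty$, so that $\Phi^{(d)}\sim P^{(d)}$ at $K$ for all $d\ge2$. For $x$ near $K$ define
\[
\delta=1-\Phi',\qquad\xi=\frac{\delta\,\Phi'''}{(\Phi'')^2}>0,\qquad\zeta=\frac{\delta^2\,\Phi^{(4)}}{(\Phi'')^3}>0 .
\]
Differentiating $T=z+\Phi(T)$ gives, with $x=T(z)$,
\[
T'''=(\Phi'')^2\delta^{-5}(\xi+3),\qquad T^{(4)}=(\Phi'')^3\delta^{-7}(\zeta+10\xi+15).
\]
Both series diverge at $\rho$. By \eqref{star} and Abel's theorem, as $x\uparrow K$,
\begin{equation}\label{abel}
\frac{\xi}{\xi+3}\to s\quad\text{if }h=3,\qquad\qquad\frac{\zeta}{\zeta+10\xi+15}\to s\quad\text{if }h=4 .
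\end{equation}

We claim that $\xi$ has a finite limit $\xi^*$. This is clear if $h=3$. If $h=4$, use the time $t=-\log\delta$, which increases to infinity and satisfies $dt/dx=\Phi''/\delta$. With $c=s/(1-s)$, differentiation and \eqref{abel} give
\[
\frac{d\xi}{dt}=\zeta-\xi-2\xi^2=(c+o(1))(10\xi+15)-\xi-2\xi^2 .
\]
The polynomial $c(10\xi+15)-\xi-2\xi^2$ has a unique nonnegative root $\xi^*$. It is positive on $[0,\xi^*)$ and negative on $(\xi^*,\infty)$. Fix $\eta>0$. For large $t$, the derivative $d\xi/dt$ is below a negative constant when $\xi\geq\xi^*+\eta$, and above a positive constant when $\xi\le\xi^*-\eta$. Hence $\xi\to\xi^*$.

Now $(\delta/\Phi'')'=-1-\xi$, and $\delta/\Phi''\to0$ at $K$. So $\delta/\Phi''\sim(1+\xi^*)(K-x)$, and
\[
(K-x)\frac{\Phi'''(x)}{\Phi''(x)}\to\frac{\xi^*}{1+\xi^*}\in[0,1).
\]
Integrating shows that $\Phi''(K-\eps)$ is regularly varying with index $-\xi^*/(1+\xi^*)$. This is \Cond{\alpha} with $\alpha=2-\xi^*/(1+\xi^*)$.
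\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Proposition~\ref{lines} and (P3), the restriction $\Gn|_{[h]}$ has the following law, up to an error $o(1)$ in total variation. Take the undecorated tree spanned by $1,\dots,h$, and decorate its nodes with independent samples of $\bV$. Under \Cond{1} this tree is a star with probability tending to $1$, which proves (a) for $\alpha=1$. For $\alpha>1$, part (a) is Proposition~\ref{stable}(c).

For (b), let $p=\EE\int\bV$. Let $v_h$, $\mu_h$ and $\mu_h^{(n)}$ be the laws of $\Sam_h(\bV)$, $\Sam_h(\bW^p)$ and $\Gn|_{[h]}$. By assumption $v_4\ne\mu_4$. Take $h=3$ if $v_3\ne\mu_3$, and $h=4$ otherwise. We claim that
\begin{equation}\label{mix}
\mu_h^{(n)}=s_n^{(h)}v_h+(1-s_n^{(h)})\mu_h+o(1).
\end{equation}

By the last assertion of Proposition~\ref{exact}, spanned trees with the same multiset of degrees have the same probability, up to $o(1)$. For $h=3$ the trees other than the star are the three binary trees, and \eqref{mix} follows.

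For $h=4$ there are $15$ binary trees and $10$ trees with one ternary node. Since $v_3=\mu_3$, a ternary node may be replaced by a uniform binary tree with three leaves and independent decorations. Each binary tree on $[4]$ has two internal edges, so it arises in this way from exactly two of the $10$ trees. The resulting binary tree is therefore uniform, and \eqref{mix} follows again.

As $v_h\ne\mu_h$, convergence of $\Gn$ forces convergence of $s_n^{(h)}$. By Theorem~\ref{B}, some \Cond{\alpha} then holds. The limit has expected edge density $p$, so it can only be a Brownian cographon if it is $\bW^p$. By \eqref{mix} this requires $s_n^{(h)}\to0$, which means $\alpha=2$. The converse implications are part (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Put $m=2+2\beta$ and $\gamma=2h-2-2\beta$. Condition (F) holds, so $1-\Phi'(K-\eps)\sim\Phi''(K)\eps$. For $d>m$, dominated convergence gives $P^{(d)}(K-\eps)=o(\eps^{m-d})$.

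Consider any positive term in the expansion of $f_\tau(K-\eps)$. A node with $d$ children contributes $\eps^{-2(d-1)}$ times a factor that is $O(\eps^{d-2})$ if $d\le m$ and $o(\eps^{2\beta})$ if $d>m$. By \eqref{expanded}, the term is $o(\eps^{-\gamma})$ unless $\tau$ is expanded. If $\tau$ is expanded, then all $d(v)\le m$, the function $f_\tau$ is positive, and
\[
f_\tau(K-\eps)=\Bigl(\prod_v\Phi_{Q_v}(K)+o(1)\Bigr)(\Phi''(K)\eps)^{-\gamma}.
\]
Since $[z^n]T=n^{-1}[z^{n-1}]T'$, equations \eqref{proba} and \eqref{lagrange} give
\[
\EE[\Occ_H(\Gn)]=n\rho^{h-1}\,\frac{a_n}{a_{n-h+1}}\,\frac{\sum_\tau\mathcal L_{n-h+1}(f_\tau)}{\mathcal L_n(1)}.
\]
By \eqref{scale}, $(\Phi''(K)\eps_n)^{-2}\sim n/(2\rho\Phi''(K))$. Also $I_\gamma/I_0=\sqrt\pi/\Gamma(\frac{\gamma+1}2)$. Lemma~\ref{transfer} now gives the stated estimate.

For optimality let $\beta>0$, so that $4\le m\le h$, and fix $a\in(m-1,m)$. Example~\ref{ex1} below gives a critical set $\cP$ with $b_kK^k\sim ck^{-1-a}$ whose primes converge to the constant graphon $1/2$. Then $P^{(m-1)}(K)<\infty$, while $\Occ_{H,\cP}(K-\eps)\sim c'\eps^{a-h}$ with $c'>0$. By the last assertion of Proposition~\ref{exact}, the copies of $H$ spanned at a single prime node are counted by $f(T)T'$ with $f=\Occ_{H,\cP}/(1-\Phi')^h$. By Lemma~\ref{transfer}, their expected number has order $n^{h-(a-2)/2}$. This is much larger than $n^{h-\beta}$.
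\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
The first case is the definition of (C). In the other two cases $\sum kb_kR_0^k<\infty$, so $a\geq1$.

Let $\Phi'(R_0)=1$. If $a>1$, Karamata's theorems show that $\Phi''(K-\eps)$ is regularly varying with index $\min(a,2)-2$. If $a=1$, apply Proposition~\ref{cauchy}.

Let $\Phi'(R_0)<1$, and fix $j_0$ with $b_{j_0}>0$. In \eqref{S} the larger of $j,j'$ has order $k$. So for large $L$ the left side is at most $Ckb_k\sum_{j>L}jb_jR_0^j$, with $C$ independent of $L$. Hence Proposition~\ref{cond} applies.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{exa}[Prescribed regimes, and absence of a limit]\label{ex1}
With high probability the random graph $G(k,1/2)$ is prime, asymmetric and close to the constant graphon $1/2$. An asymmetric isomorphism class contributes $1$ to $b_k$. So, for $k_0$ large, every integer sequence $0\le b_k\le4^k$ supported on $k\geq k_0$ is realized by a set $\cP$ whose primes converge to $1/2$.

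Let $u_k\geq 0$ satisfy $\sum ku_k<\infty$. Start from $b_k=\lfloor c2^ku_k\rfloor$ for $k\ge k_0$, with $c>0$ so small that $P'(1/2)\le1/3$. Expand the deficit greedily in the numbers $k2^{1-k}$, $k\ge k_0$, and add the digits to the $b_k$. The first digit is at most $2^{k_0}$ and the others are at most $1$. Now $P'(1/2)=1/3$, so $\cP$ is critical with $K=1/2$.

The choice $u_k=k^{-1-a}$, with $a>1$, gives $b_kK^k\sim ck^{-1-a}$ and \Cond{\min(a,2)}. Thus every $\alpha\in(1,2]$ occurs.

Now take $u_k=k^{-3/2}$ when $k$ is a power of $2$, and $u_k=0$ otherwise. The sums $\sum_{k\le t}k^2b_kK^k$ jump by a factor tending to $\sqrt2$ at the powers of $2$. By Karamata's Tauberian theorem, no \Cond{\alpha} with $\alpha>1$ holds. Moreover $P^{(d)}(K-\eps)\asymp\eps^{3/2-d}$ for $d\ge2$, so $\xi$ is bounded, and \Cond{1} would contradict \eqref{abel}. By Theorem~\ref{C}(b), $\Gn$ has no limit, although the class is small and its primes converge.

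The same sequence $(b_k)$ can be realized with $G(k,k^{-1/2})$ in place of $G(k,1/2)$. Then $\bV=0$, and Proposition~\ref{lines} with (P3) gives $\Gn\to0$. So the assumption in Theorem~\ref{C}(b) cannot simply be dropped.
\end{exa}

\begin{exa}[A hereditary class]
Let $\mathcal A$ be the class of graphs with no cycle of length $3$ or $4$ whose blocks have at most $J$ vertices. Let $\cP$ consist of the prime graphs of $\mathcal A$ and their complements. The class $\GP$ is closed under substitution, complementation and taking induced subgraphs. We show that, for large $J$, it is small and \Cond{1} holds. The graphs of $\mathcal A$ have linearly many edges. So, by Theorem~\ref{C}(a), the limit of $\Gn$ is the graphon $0$ or the graphon $1$, each with probability $1/2$. This is not a Brownian cographon.

A connected graph of $\mathcal A$ with at least three vertices is prime if and only if no two pendant vertices share a neighbor. Let $B$ be the series of the blocks of $\mathcal A$, including the edge; it is a polynomial. Let $A$ count the rooted connected graphs of $\mathcal A$ in which no two non-root pendant vertices share a neighbor. Let $P_0$ count the prime graphs of $\mathcal A$. The block decomposition at the root gives
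\[
A=z(1+z)e^{B'(A)-z},\qquad zP_0'=A-z-z^2-z^3e^{B'(A)-z}=\Bigl(1-\frac{z^2}{1+z}\Bigr)A-z-z^2 .
\]
The subtracted terms are the graphs with one or two vertices, and those in which the root is one of two pendant vertices with a common neighbor.

The series $A-z$ is aperiodic and satisfies the smooth implicit-function schema \cite[Theorem VII.3]{FS}. So $A$ has a unique dominant singularity $R_0<1$, of square-root type, and $A_0=A(R_0)$ solves $A_0B''(A_0)=1$. A graph with at least six vertices and its complement cannot both lie in $\mathcal A$. Hence $P\preceq2P_0$ and $b_k\sim ck^{-5/2}R_0^{-k}$. In particular $\GP$ is small.

As $J\to\infty$, the polynomial $B$ increases to a series of radius $0$. Indeed, the incidence graph of a projective plane is $2$-connected, has girth $6$, and has $k$ vertices and of order $k^{3/2}$ edges. It has a $2$-connected spanning subgraph with fewer than $2k$ edges, and every graph between the two is a block. Therefore $R_0\le A_0\to0$.

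For each fixed $j$ we have $B'(A_0)\le o(1)+A_0B''(A_0)/j$, so $B'(A_0)\to0$. It follows that
\[
P_0'(R_0)\le A_0/R_0-1\le e^{B'(A_0)}-1\to0 .
\]
Thus $\Phi'(R_0)<1$ for large $J$, and Corollary~\ref{E} gives \Cond{1}.
\end{exa}

\end{document}
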